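\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eg}{\mathfrak{g}}
\newcommand{\eq}{\mathfrak{q}}
\newcommand{\eun}{\mathfrak{n}}
\newcommand{\emm}{\mathfrak{m}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Curvature of the Mixed Hodge Metric from First Order Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
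\maketitle

{\small
\noindent\textbf{Summary:} We give a short proof of the formula of Pearlstein
and Peters for the curvature of a mixed period domain, valid at all points and
in all directions. In place of a second order expansion of the metric, we
differentiate one explicit product of two exponentials once and then use
$d^2=0$. The argument also covers Hodge bundles, mixed Mumford--Tate domains
and the K\"ahler property of variations with two adjacent weights.
}

\section{Introduction}

\subsection{Overview}
Let $D$ be a classifying space of graded-polarized mixed Hodge structures. It is
a homogeneous complex manifold with a natural hermitian metric, introduced by
Kaplan~\cite{kaplan}. In general the transitive group does not act by
isometries, so that the curvature cannot be read off from the theory of
invariant connections. It was computed by Pearlstein and Peters
\cite[Theorem~3.4]{PP}, and their computation is an ingredient of their later
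rigidity theorems~\cite{PP2}. The purpose of this note is to give a simpler
proof of their formula.

\subsection{The Pure Case}
For pure Hodge structures there are two classical routes to the curvature.
Deligne~\cite{deligne} expands the metric to second order around a point.
Griffiths~\cite{periods2} splits the flat connection according to Hodge type and
sorts the terms in the equation of flatness; on the period domain the
Maurer--Cartan equation plays this role~\cite{curv}.

\subsection{Mixed Domains}
The proof in \cite{PP} takes the first route. A group element $e^u$ is factored
as $g_\R e^{\lambda}e^{\varphi}$, where the factors are only implicitly
defined. One solves for $\varphi$ to second order with the
Campbell--Baker--Hausdorff formula \cite[Prop.~2.16]{PP}, uses that formula
again to expand the logarithm of the Gram matrix \cite[Cor.~2.17]{PP}, and
extracts the curvature from this expansion \cite[Lemma~3.2]{PP}.

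We take the second route, on which the closest earlier work is as follows.
Pearlstein found the first order variation of the Deligne splitting by means of
the above factorization, and deduced a splitting of the Gauss--Manin connection
of a variation of mixed Hodge structure \cite[\S 4 and Theorem~5.1]{higgs}. In
\cite[\S 5.3]{PP} this splitting is used to check the curvature formula for the
Hodge bundles of a variation, that is, in horizontal directions. We borrow from
there the idea of obtaining the Chern connection by correcting a connection that
preserves the bigrading.

Our contribution consists of two observations. First, no factorization is
needed: the explicit element $e^{u+\bar u}e^{-\bar u_\Lambda}$ gives a unitary
frame, whose first derivative splits the flat connection on all of $D$. Second,
horizontality is irrelevant: a single commutator, split into three components,
gives the curvature of the full tangent bundle. No reductive structure is used,
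so the difficulties described in \cite[\S 9]{PP} do not arise.

\subsection{Results}
The tangent space at $F\in D$ is identified with a subalgebra $\eq$ of the Lie
algebra $\eg=\eg^{0,0}\oplus\eun_+\oplus\eq$, and the subscripts $0,+,\eq$
denote the three projections (see \S\ref{ssec:lie}).

\begin{thm*}[\protect{\cite[Theorem 3.4]{PP}}; see Theorem~\ref{thm:main}]
For every $F\in D$ and every $u\in\eq\simeq T^{1,0}_FD$, the curvature of the
Chern connection of the Hodge metric is
\begin{equation}\label{eqn:PP}
\begin{aligned}
R_\nabla(u,\bar u)={}&-\bigl[(\ad\bar u_+^*)_\eq,(\ad\bar u_+)_\eq\bigr]
 -\ad[u,\bar u]_0\\
&-\bigl(\ad([u,\bar u]_++[u,\bar u]_+^*)\bigr)_\eq .
\end{aligned}
\end{equation}
\end{thm*}

We obtain the whole tensor $R_\nabla(u,\bar v)$ at once. Apart from the standard
facts that are needed to state the formula, the only Hodge theory we use is the
uniqueness of the Deligne splitting. No result of \cite{PP} is used.

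\subsection{Structure}
The notation is fixed in \S\ref{ssec:hom}--\ref{ssec:lie}. The proof of the
theorem occupies \S\ref{ssec:first} and \S\ref{sec:curv}. In \S\ref{sec:hb} and
\S\ref{sec:kaehler} we show that it yields some further results of \cite{PP}.

\section{Classifying Spaces}

\subsection{Homogeneous Structure}\label{ssec:hom}
Fix a finite dimensional real vector space $V_\R$ with complexification $V$, a
real weight filtration $W$, non-degenerate real $(-1)^k$-symmetric forms $Q_k$
on $\gr^W_k$, and Hodge numbers $h^{p,q}$. The points of $D$ are the filtrations
$F$ of $V$ that induce on each $\gr^W_k$ a Hodge structure of weight $k$ with
these Hodge numbers, polarized by $Q_k$. Let $G_\C\subset\mathrm{GL}(V)$ be the
group preserving $W$ and all $Q_k$, let $G_\R$ be its group of real points, and
let $\eg$ be the Lie algebra of $G_\C$. The set $D$ is open in a $G_\C$-orbit in
a flag variety, and this defines its complex structure \cite[\S 3]{higgs}.

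\begin{thm}[Deligne; \protect{\cite[Theorem 2.13]{cks}}]\label{thm:deligne}
A mixed Hodge structure $(F,W)$ admits exactly one bigrading
$V=\bigoplus I^{p,q}$ such that $F^p=\bigoplus_{a\ge p}I^{a,b}$,
$W_k=\bigoplus_{a+b\le k}I^{a,b}$ and
\begin{equation}\label{eqn:conj}
\overline{I^{p,q}}+L^{q,p}=I^{q,p}+L^{q,p},\qquad\text{where }
L^{q,p}:=\bigoplus_{a<q,\ b<p}I^{a,b}.
\end{equation}
\end{thm}

The \emph{mixed Hodge metric} $h=h_F$ on $V$ makes the spaces $I^{p,q}$
mutually orthogonal, and on $I^{p,q}$ it is
$h(x,y)=\ii^{p-q}Q_{p+q}([x],[\bar y])$.

\subsection{Hodge Metric on the Lie Algebra}\label{ssec:lie}
The bigrading of $V$ induces one of $\End V$, which is orthogonal for the metric
$h(\xi,\eta)=\tr(\xi\eta^*)$. It restricts to a bigrading
$\eg=\bigoplus_{r+s\le0}\eg^{r,s}$ \cite[\S 2]{higgs}. Consider the subalgebras
\[
\eq=\bigoplus_{r<0}\eg^{r,s},\qquad
\eun_+=\bigoplus_{r\ge0,\ s<0}\eg^{r,s},\qquad
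\Lambda=\bigoplus_{r,s<0}\eg^{r,s}\subset\eq ,
\]
all of which depend on $F$. Then
\begin{equation}\label{eqn:three}
\eg=\eg^{0,0}\oplus\eun_+\oplus\eq ,
\end{equation}
and $\eg^{0,0}\oplus\eun_+$ is the Lie algebra of the stabilizer of $F$. We
write $\xi_0,\xi_+,\xi_\eq,\xi_\Lambda$ for the orthogonal projections of
$\xi\in\End V$ to $\eg^{0,0},\eun_+,\eq,\Lambda$. Conjugation is performed
first and the adjoint last; thus $\bar u_+^*=((\bar u)_+)^*$.

The infinitesimal action is a holomorphic surjection of vector bundles
$D\times\eg\to T^{1,0}D$. It identifies $T^{1,0}_FD$ with $\eq$, and thereby
becomes the map $\xi\mapsto\xi_\eq$. The \emph{Hodge metric} of $D$ is the
restriction of $h$ to $\eq$. For $\xi\in\End V$ let
\[
\rho(\xi)=(\ad\xi)_\eq\in\End\eq,\qquad \rho(\xi)\eta=[\xi,\eta]_\eq .
\]
Since $\ad\xi^*$ is the adjoint of $\ad\xi$ on $\End V$, we have
$\rho(\xi^*)=\rho(\xi)^*$.

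\subsection{First Order Calculations}\label{ssec:first}
The following lemma is known; part (2) is due to Kaplan and Pearlstein
\cite{kaplan,higgs}. We include the proof.

\begin{lemma}\label{lemma:transport}
Let $F\in D$.
\begin{enumerate}
\item If $u\in\eq$, then $\bar u=\bar u_++\bar u_\Lambda$.
\item If $g\in G_\R$ or $g\in\exp\Lambda$, then $gF\in D$, and
$g:(V,h_F)\to(V,h_{gF})$ is an isometry sending $I^{p,q}_F$ to $I^{p,q}_{gF}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eqn:conj}, conjugation interchanges the increasing filtrations
$\bigoplus_{a\le p}I^{a,b}$ and $\bigoplus_{b\le p}I^{a,b}$. As $u$ strictly
lowers the first, $\bar u$ strictly lowers the second. So $\bar u$ lies in
$\bigoplus_{s<0}\eg^{r,s}=\eun_+\oplus\Lambda$.

(2) For $g\in G_\R$ this is transport of structure. Let $g\in\exp\Lambda$. It
acts trivially on $\gr^W$, so $gF\in D$. The bigrading $J^{p,q}=gI^{p,q}$ splits
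$gF$ and $W$. Since $(g-1)I^{p,q}\subset L^{p,q}$, we have
\[
\bigoplus_{a<p,\ b<q}J^{a,b}=L^{p,q},\qquad J^{p,q}+L^{p,q}=I^{p,q}+L^{p,q}.
\]
Now \eqref{eqn:conj} gives $\overline{L^{p,q}}=L^{q,p}$, and therefore
$\overline{J^{p,q}}+L^{q,p}=\overline{I^{p,q}}+L^{q,p}=J^{q,p}+L^{q,p}$. By
uniqueness, $J^{p,q}=I^{p,q}_{gF}$. Finally, $g$ is an isometry because it
induces the identity on $\gr^W$.
\end{proof}

Define $\eg$-valued one-forms $\theta$ of type $(1,0)$ and $\tau$ of type
$(0,1)$ on $D$ as follows: if $X\in T^{1,0}_FD$ corresponds to $u\in\eq$, then
\[
\theta(X)=u,\qquad \tau(\bar X)=\bar u_+ .
\]

\begin{prop}\label{prop:split}
The bigrading and the metric of the trivial bundle $D\times V$ are smooth, and
both are preserved by the connection
\[
\nabla^0=d-\theta-\tau .
\]
\end{prop}

\begin{proof}
Fix $F\in D$, and for $u\in\eq$ put
\[
g(u)=e^{u+\bar u}\,e^{-\bar u_\Lambda}\in G_\R\exp\Lambda .
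\]
By Lemma~\ref{lemma:transport}(1), the derivative of $g$ at $0$ is the
$\R$-linear map $u\mapsto u+\bar u_+$. As $\bar u_+$ stabilizes $F$, the curves
$g(tu)F$ and $e^{tu}F$, $t\in\R$, have the same velocity $X+\bar X$ at $t=0$.
Hence $u\mapsto g(u)F$ is a smooth chart near $F$, and $dg=\theta+\tau$ at $F$.

Let $(e_j)$ be an $h_F$-unitary basis of $V$ adapted to the bigrading. By
Lemma~\ref{lemma:transport}(2), applied to each factor of $g(u)$ in turn, the
vectors $s_j=g(u)e_j$ form a unitary basis adapted to the bigrading at $g(u)F$.
This smooth frame shows that the bigrading and the metric are smooth, and hence
so are $\theta$ and $\tau$. At $F$ we have $ds_j=(\theta+\tau)s_j$, that is,
$\nabla^0s_j=0$. So $\nabla^0$ is compatible with the metric and the bigrading
at the point $F$, which was arbitrary.
\end{proof}

\section{Curvature of the Chern Connection}\label{sec:curv}

The Chern connection $\nabla$ of a hermitian holomorphic bundle is the unique
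metric connection whose $(0,1)$-part is $\bar\partial$. Its curvature is
$R_\nabla(X,\bar Y)=[\nabla_X,\nabla_{\bar Y}]-\nabla_{[X,\bar Y]}$.

The connection induced by $\nabla^0$ on $D\times\End V$ is
$d-\ad(\theta+\tau)$, and we denote it by $\nabla^0$ as well. It preserves
$D\times\eg$, because $\theta+\tau$ has values in $\eg$. It also preserves the
bracket, the metric and the bigrading. Hence it preserves each summand of
\eqref{eqn:three} and commutes with $\rho$.

Let $X,Y$ be vector fields of type $(1,0)$ with constant coefficients in a
holomorphic chart, and let $u=\theta(X)$, $v=\theta(Y)$ be the corresponding
local sections of $\eq$. Let $R^0$ be the curvature of $\nabla^0$ on
$D\times V$.

\begin{lemma}\label{lemma:flat}
We have
\[
R^0(X,\bar Y)=-[u,\bar v]_0,\qquad
\nabla^0_X(\bar v_+)=-[u,\bar v]_+,\qquad
\nabla^0_{\bar Y}u=[u,\bar v_+]_\eq .
\]
\end{lemma}

\begin{proof}
On $V$-valued functions, the ordinary derivatives $X=\nabla^0_X+u$ and
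$\bar Y=\nabla^0_{\bar Y}+\bar v_+$ commute. This says that
\[
R^0(X,\bar Y)+\nabla^0_X(\bar v_+)-\nabla^0_{\bar Y}u=-[u,\bar v_+].
\]
In particular $R^0(X,\bar Y)$ lies in $\eg$, and it preserves the bigrading. So
the three terms on the left lie in $\eg^{0,0}$, $\eun_+$ and $\eq$ respectively.
Compare components in \eqref{eqn:three}. In the first two we may replace
$[u,\bar v_+]$ by $[u,\bar v]$, since the difference $[u,\bar v_\Lambda]$ lies
in $\eq$.
\end{proof}

\begin{thm}\label{thm:main}
The Chern connection of the Hodge metric on $T^{1,0}D\simeq\eq$ is given by
\begin{equation}\label{eqn:chern}
\nabla_X=\nabla^0_X-\rho(\bar u_+)^*,\qquad
\nabla_{\bar X}=\nabla^0_{\bar X}+\rho(\bar u_+).
\end{equation}
For all $F\in D$ and $u,v\in\eq$, its curvature is
\begin{equation}\label{eqn:main}
R_\nabla(u,\bar v)=-\bigl[\rho(\bar u_+)^*,\rho(\bar v_+)\bigr]
-\rho([u,\bar v]_0)-\rho([u,\bar v]_+)-\rho([v,\bar u]_+)^* .
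\end{equation}
In particular, \eqref{eqn:PP} holds.
\end{thm}

\begin{proof}
View a smooth section $\sigma$ of $\eq$ as a $\eg$-valued function. The
projection $D\times\eg\to T^{1,0}D$ is holomorphic, so the
$\bar\partial$-operator of the tangent bundle is
\[
(\bar\partial\sigma)(\bar X)=(\bar X\sigma)_\eq
=\bigl(\nabla^0_{\bar X}\sigma+[\bar u_+,\sigma]\bigr)_\eq
=\nabla^0_{\bar X}\sigma+\rho(\bar u_+)\sigma .
\]
Thus the connection \eqref{eqn:chern} has the right $(0,1)$-part. It is metric,
since on the real vector $X+\bar X$ it differs from the metric connection
$\nabla^0$ by the skew-hermitian operator $\rho(\bar u_+)-\rho(\bar u_+)^*$. So
it is the Chern connection.

Extend the given tangent vectors to fields $X,Y$ as above, and put
$A=\rho(\bar u_+)$, $B=\rho(\bar v_+)$. As $\nabla^0$ is metric,
$\nabla^0_{\bar Y}(A^*)=(\nabla^0_YA)^*$. Therefore
\[
\begin{aligned}
R_\nabla(X,\bar Y)&=[\nabla^0_X-A^*,\ \nabla^0_{\bar Y}+B]\\
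&=-[A^*,B]+\rho\bigl(R^0(X,\bar Y)\bigr)+\nabla^0_XB+(\nabla^0_YA)^* .
\end{aligned}
\]
By Lemma~\ref{lemma:flat}, the last three terms are the last three terms of
\eqref{eqn:main}. To obtain \eqref{eqn:PP}, take $v=u$ and use that
$\rho(\xi)^*=\rho(\xi^*)$, and that $\rho(\xi)=\ad\xi|_\eq$ for
$\xi\in\eg^{0,0}$.
\end{proof}

Applying $R_\nabla(u,\bar u)$ to $u$ and pairing with $u$ gives the formula of
\cite[Theorem~4.1]{PP}:

\begin{corr}
The holomorphic sectional curvature along a unit vector $u\in\eq$ is
\[
\|[\bar u_+^*,u]_\eq\|^2-\|[\bar u_+,u]_\eq\|^2
-h([[u,\bar u]_0,u],u)-2\re h([[u,\bar u]_+,u],u).
\]
\end{corr}

\begin{rmk}\label{rmk:adjoint}
The two-variable formula in \cite[Remark~3.5(3)]{PP} has
$\frac12([u,\bar v]_0+[v,\bar u]_0)$ where \eqref{eqn:main} has $[u,\bar v]_0$.
These agree for $u=v$, but the former is in general not $\C$-linear in $u$: its
second summand should carry an adjoint. Indeed $[v,\bar u]_0^*=[u,\bar v]_0$ by
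Lemma~\ref{lemma:flat}, because $\nabla^0$ is metric.
\end{rmk}

\section{Hodge Bundles and Mumford--Tate Domains}\label{sec:hb}

\subsection{Curvature of Hodge Bundles}
Let $\FF^p\subset D\times V$ be the Hodge bundles. For $p<r$, give
$E=\FF^p/\FF^r$ the metric coming from its smooth identification with
$\bigoplus_{p\le a<r}I^{a,b}$. An element $\xi\in\eg^{0,0}\oplus\eun_+$
preserves $F$, and so it induces an endomorphism $\rho_E(\xi)$ of the fiber
$E_F$. The next statement contains \cite[Cor.~5.1 and 5.2]{PP}, with the
correction of Remark~\ref{rmk:adjoint}.

\begin{corr}
The Chern connection and the curvature of $E$ are given by \eqref{eqn:chern} and
\eqref{eqn:main}, with $\rho_E$ in place of $\rho$.
\end{corr}

\begin{proof}
By Proposition~\ref{prop:split}, $\nabla^0$ restricts to a metric connection on
$E$ and commutes with $\rho_E$. The maps $\FF^p\to D\times V$ and $\FF^p\to E$
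are holomorphic, so the $\bar\partial$-operator of $E$ is
$\nabla^0_{\bar X}+\rho_E(\bar u_+)$. The rest of the proof of
Theorem~\ref{thm:main} is unchanged.
\end{proof}

\subsection{Mixed Mumford--Tate Domains}
Such a domain $D_M\subset D$ is open in an orbit of a group $M(\C)$ that
preserves $W$ and preserves each $Q_k$ up to a scalar. The Lie algebra $\emm$ of
$M(\C)$ is defined over $\R$, and is bigraded at each point of $D_M$. Scalars
have type $(0,0)$, so the components of $\emm$ of all other types lie in $\eg$.

Thus $\eg\cap\emm$ is a bigraded subalgebra, stable under conjugation, and the
tangent space of $D_M$ is $\eq\cap\emm$. For $u\in\eq\cap\emm$ the element
$g(u)$ lies in $M(\C)$. The arguments of \S\ref{ssec:first} and
\S\ref{sec:curv} therefore apply word for word with $\eg\cap\emm$ in place of
$\eg$. So Theorem~\ref{thm:main} holds for $D_M$, with $\eq\cap\emm$ in place of
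$\eq$, as stated in \cite[Remark~3.5(2)]{PP}.

\section{The K\"ahler Condition}\label{sec:kaehler}

Let $\varphi:S\to D$ be a holomorphic map which is \emph{horizontal}, that is,
$\varphi^*\theta$ has values in $\bigoplus_s\eg^{-1,s}$. Local lifts of period
maps are of this kind. The pseudo-metric $\varphi^*h$ is called K\"ahler if its
associated $(1,1)$-form is closed. We recover \cite[Theorems~7.2 and 7.5]{PP}.

\begin{thm}
The pseudo-metric $\varphi^*h$ is K\"ahler if and only if, at each point of $S$,
\begin{equation}\label{eqn:kaehler}
h(v,[w,\bar u_+])=h(u,[w,\bar v_+])
\end{equation}
for all $u,v,w$ in the image of $\varphi^*\theta$. This condition holds if $W$
has only two non-zero graded quotients and these are adjacent.
\end{thm}

\begin{proof}
Let $X,Y,Z$ be holomorphic coordinate fields on $S$, with images $u,v,w$ under
$\varphi^*\theta$. The K\"ahler condition says that $Xh(v,w)=Yh(u,w)$ for all
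such fields. The identity $d=\nabla^0+\theta+\tau$ pulls back to $S$, and so
does the proof of Lemma~\ref{lemma:flat}. Hence
\[
Xh(v,w)=h(\nabla^0_Xv,w)+h(v,\nabla^0_{\bar X}w)
=h(\nabla^0_Xv,w)+h(v,[w,\bar u_+]).
\]
The $\eq$-component of $[\nabla^0_X+u,\nabla^0_Y+v]=0$ reads
$\nabla^0_Xv-\nabla^0_Yu=-[u,v]$. This lies in $\bigoplus_s\eg^{-2,s}$ and so is
orthogonal to $w$. The criterion follows.

Suppose that the only weights are $k$ and $k+1$. Then $\Lambda=0$, and
$\overline{I^{p,q}}=I^{q,p}$ by \eqref{eqn:conj}. A horizontal vector decomposes
as $u=u'+u''$ with $u'\in\eg^{-1,1}$ and $u''\in\eg^{-1,0}$. The ideal
$W_{-1}\eg=\Hom(\gr^W_{k+1},\gr^W_k)$ is a Hodge structure of weight $-1$, with
Hodge metric $h$. It is polarized by the alternating form $P$ induced by $Q_k$
and $Q_{k+1}$, and $P$ is invariant under $\ad\eg$. Thus $h(x,y)=cP(x,\bar y)$
on $\eg^{-1,0}$, for a constant $c$. Comparing types, we find
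\[
h(v,[w,\bar u_+])=h(v'',[w',\overline{u''}])=cP(v'',[\overline{w'},u'']).
\]
The last expression is symmetric in $u''$ and $v''$, because $\ad\overline{w'}$
is an infinitesimal isometry of an alternating form. This proves
\eqref{eqn:kaehler}.
\end{proof}

\end{document}
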